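\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Inversions of the LCM of consecutive integers]
{Inversions of the least common multiple of consecutive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(n,k):=\lcm(n+1,\dots,n+k)$. Answering a question of Erd\H{o}s, Cambie showed that
$M(n,k)>M(m,k+1)$ has a solution with $m>n+k$ for every large $k$. He conjectured that
$M(n,k)>M(m,k+C)$ has a solution with $m>n+k$ for every constant $C$. In this paper, we
first prove this conjecture for all large $k$, with $C$ allowed to be as large as
$\frac1{100}\sqrt{k/\log k}$. We then show that the supremum of $M(n,k)/M(m,k+C)$ is
$e^{(1+o(1))k}$ whenever $C=o(\log k)$. Finally, for $C\le k^{1/5}$, we prove that the
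smallest $n$ occurring in a solution lies between $ke^{c\sqrt{\log k}}$ and $k^{7/4}\log k$.
\end{abstract}

\maketitle

\section{\bf Introduction and the main results}

The prime number theorem is equivalent to the statement that
$L_k:=\lcm(1,\dots,k)$ satisfies $\log L_k\sim k$. Hanson \cite{Ha} and Nair \cite{N} gave
elementary bounds for $L_k$ from above and from below. For integers $n\ge0$ and $k\ge1$, let
$$M(n,k):=\lcm(n+1,\dots,n+k).$$
Farhi \cite{F} proved that, for fixed $k$, the quotient $(n+1)\cdots(n+k)/M(n,k)$ is a
periodic function of $n$. Hong and Yang \cite{HY} found a shorter period, and Farhi and Kane
\cite{FK} computed the smallest one.

Because this quotient oscillates, $M(n,k)$ need not increase with $n$. In 1979, Erd\H{o}s
\cite{E} asked whether a block of consecutive integers can infinitely often have a larger
least common multiple than a later and longer block. This is Problem 678 in \cite{B}. He also
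asked for the size of the smallest $n$ for which $M(n,k)$ exceeds the least common multiple
of a later block of the same length. He noted that the ratio of this $n$ to $k$ tends to
infinity, but he had no good upper bound.

Cambie \cite{C} settled the first question in 2024. He proved that for any constant $K$ and
all large $k$, there are integers $n\ge0$ and $m>n+k$ with $M(n,k)>K\,M(m,k+1)$. His integers
$n$ and $m$ have the order of magnitude of $L_k$. A single extra term of that size uses up
almost all that can be gained from the periodic quotient, so the construction does not allow
a second extra term. Cambie proposed the following conjecture.

\begin{conj}\label{conj} \cite[Conjecture 2]{C}
For every positive integer $C$, there are integers $k\ge1$, $n\ge0$ and $m>n+k$ such that
\begin{align}\label{1.1}
M(n,k)>M(m,k+C).
\end{align}
\end{conj}

Cambie deduced Conjecture \ref{conj} from an unproved statement \cite[Question 3]{C} on the
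gaps between the integers whose residues modulo all primes in $(\sqrt k,k)$ lie in prescribed
short intervals. To our knowledge, only the case $C=1$ has been established. We neither use
nor decide that statement. Instead, we force large oscillations of the periodic quotient by
means of a nonnegative weight, whose mean values involve only a few primes at a time.

Throughout, $p$ denotes a prime, $\Lambda$ is the von Mangoldt function and
$\psi(x):=\sum_{d\le x}\Lambda(d)$, so that $\psi(k)=\log L_k$. For a real number $x$, we write
$\{x\}$ for its fractional part, $\|x\|$ for its distance to the nearest integer, and
$e(x):=e^{2\pi ix}$. Our first main result reads as follows.

\begin{thm}\label{thm1}
Let $k$ be a sufficiently large integer, and let $C$ be an integer with
$1\le C\le\frac1{100}\sqrt{k/\log k}$. Then there is a positive integer $n\le e^{k/C^2}$ such that
$$M(n,k)>\exp\Big(\frac{k}{10^4C}\Big)\,M(n+k+1,\,k+C).$$
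\end{thm}

\noindent Hence Conjecture \ref{conj} is true. Moreover, the two blocks can be taken to be
separated by a single integer.

Next we ask how large the ratio of the two sides of (\ref{1.1}) can be. For an integer
$C\ge0$, define
$$R(k,C):=\sup_{n\ge0,\ m>n+k}\frac{M(n,k)}{M(m,k+C)}.$$
Cambie's theorem says that $R(k,1)\to\infty$. Our second main result gives an asymptotic
formula for $\log R(k,C)$, valid in particular for every fixed $C$.

\begin{thm}\label{thm2}
Let $C=C(k)$ be a nonnegative integer with $C=o(\log k)$. Then
$\log R(k,C)=k+o(k)$ as $k\to\infty$.
\end{thm}

Lastly, let $N(k,C)$ be the smallest $n\ge0$ such that (\ref{1.1}) holds for some $m>n+k$. The
second question of Erd\H{o}s concerns the case $C=0$. For $C\le1$, Cambie's construction gives
$N(k,C)\le e^{(1+o(1))k}$. Our third main result replaces this by a subquadratic bound.

\begin{thm}\label{thm3}
There is an absolute constant $c>0$ such that, for all sufficiently large $k$ and all integers
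$C$ with $0\le C\le k^{1/5}$, we have
$$ke^{c\sqrt{\log k}}\le N(k,C)\le k^{7/4}\log k.$$
\end{thm}

We do not know the true order of $N(k,C)$, nor that of the largest $C$ for which (\ref{1.1})
is solvable with a given $k$.

The rest of the paper is arranged in the following way. In Section 2, we express $M(n,k)$
through a periodic function $S$ and reduce (\ref{1.1}) to finding large increments of $S$. In
Section 3, we compare short averages of periodic functions with their mean values and use the
comparison to produce such increments. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are then
proved in Sections 4, 5 and 6, respectively.

\section{\bf A periodic function associated to $M(n,k)$}

From now on, we suppress the dependence on $k$ in the notation. For a positive integer $d$ and
any integer $n$, let
$$\chi_d(n):=\Big\lfloor\frac{n+k}{d}\Big\rfloor-\Big\lfloor\frac nd\Big\rfloor
-\Big\lfloor\frac kd\Big\rfloor.$$
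Then
\begin{align}\label{2.1}
\chi_d(n)=\begin{cases}1,&\text{if }\{n/d\}+\{k/d\}\ge1,\\0,&\text{otherwise.}\end{cases}
\end{align}
Thus $\chi_d$ is the characteristic function of a set of $d\{k/d\}$ consecutive residue classes
modulo $d$. Define
$$S(n):=\sum_{d\le k}\Lambda(d)\chi_d(n).$$
This function has period $L_k$, and $0\le S(n)\le\psi(k)$ for all $n$. The following identity
is a form of the periodicity studied in \cite{F,FK,HY}.

\begin{lem}\label{lem2.1}
For every integer $n\ge0$, we have
$$\log M(n,k)=\log\binom{n+k}{k}+\psi(k)-S(n).$$
\end{lem}

\begin{proof}
The number $\log M(n,k)$ is the sum of $\Lambda(d)$ over those $d$ which divide at least one of
$n+1,\dots,n+k$. Every $d\le k$ has this property. If $d>k$, then the number of multiples of
$d$ in the block is $\chi_d(n)\in\{0,1\}$. Hence
\begin{align}\label{2.2}
\log M(n,k)=\psi(k)+\sum_{d>k}\Lambda(d)\chi_d(n).
\end{align}
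By Legendre's formula, $\log\binom{n+k}{k}=\sum_{d\ge1}\Lambda(d)\chi_d(n)$. Combining the two
identities proves Lemma \ref{lem2.1}.
\end{proof}

\begin{lem}\label{lem2.2}
Let $n$, $m$ and $C$ be nonnegative integers with $n\le m$.

{\rm (i).} We have $M(n,k)/M(m,k+C)\le e^{\psi(k)}\big((n+k)/(m+k)\big)^k$.

{\rm (ii).} If $n\ge1$, then
$$\log\frac{M(n,k)}{M(m,k+C)}\ge S(m)-S(n)-\frac{k(m-n)}{n}-C\log(m+k+C).$$
\end{lem}

\begin{proof}
Lemma \ref{lem2.1} gives
$$\frac{M(n,k)}{M(m,k)}=e^{S(m)-S(n)}\prod_{i=1}^k\frac{n+i}{m+i}.$$
Each factor of the product is at most $(n+k)/(m+k)$. If $n\ge1$, then each factor is at least
$n/m\ge e^{-(m-n)/n}$. Both parts now follow from $S(m)-S(n)\le\psi(k)$ and
\[M(m,k)\le M(m,k+C)\le M(m,k)(m+k+C)^C.\qedhere\]
\end{proof}

\section{\bf Mean values of periodic functions and large increments of $S$}

For a periodic function $F:\mathbb Z\to\mathbb C$, let $\E(F)$ denote its mean value over a
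period. By the Chinese remainder theorem,
\begin{align}\label{3.1}
\E(F_1F_2)=\E(F_1)\E(F_2)\quad\text{if $F_1$ and $F_2$ have coprime periods.}
\end{align}
For an integer $X$ and positive integers $H$ and $J$, we define the short average
$$A_{X,H,J}(F):=\frac1{H^J}\sum_{0\le h_1,\dots,h_J<H}F(X+h_1+\dots+h_J).$$
It is a convex combination of values of $F$ at integers in $[X,X+JH)$.

\begin{lem}\label{lem3.1}
Let $F=F_1+\dots+F_s$, where each $F_i$ has a period not exceeding $Q$ and
$\sum_{i=1}^s\sup|F_i|\le B$. Then
$$|A_{X,H,J}(F)-\E(F)|\le2B(Q/H)^J.$$
\end{lem}

\begin{proof}
Let $f$ have period $q\le Q$ and mean value zero, and put
$(Tf)(x):=H^{-1}\sum_{0\le h<H}f(x+h)$. Complete periods contribute nothing to this sum, so
$\sup|Tf|\le(Q/H)\sup|f|$. The function $Tf$ again has period $q$ and mean value zero. Therefore
$$|A_{X,H,J}(f)|=|(T^Jf)(X)|\le(Q/H)^J\sup|f|.$$
Apply this to $f=F_i-\E(F_i)$ and sum over $i$.
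\end{proof}

We now consider the increment
$$D(n):=S(n+k+1)-S(n)=\sum_{d\le k}\Lambda(d)Z_d(n),\qquad
Z_d(n):=\chi_d(n+k+1)-\chi_d(n).$$
The function $Z_d$ has period $d$ and mean value zero, and its values lie in $\{-1,0,1\}$. Hence
\begin{align}\label{3.2}
\E(Z_d^3)=\E(Z_d)=0.
\end{align}
Let $\mathcal P$ be the set of primes $p$ with $4k/7<p\le4k/5$, and put $v_p:=\E(Z_p^2)$.

\begin{lem}\label{lem3.2}
If $k$ is sufficiently large, then $|\mathcal P|\ge k/(5\log k)$, and $v_p\ge2/5$ for every
$p\in\mathcal P$.
\end{lem}

\begin{proof}
Since $4/5-4/7>1/5$, the first assertion follows from the prime number theorem.

Let $I$ be a set of $r$ consecutive residue classes modulo $p$, and let $0\le s\le p$. Then the
symmetric difference of $I$ and $I-s$ has exactly $2\min(r,p-r,s,p-s)$ elements. Indeed, this is
clear if $r,s\le p/2$, and the size of the symmetric difference does not change when $I$ is
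replaced by its complement or $s$ by $p-s$.

For $p\in\mathcal P$, the support of $Z_p$ is such a symmetric difference, with $r=k-p$ and
$s=r+1$. Since $p/4\le r<3p/4$, we get $v_p\ge2(p/4-1)/p$. This is at least $2/5$ for large $k$.
\end{proof}

The next lemma is the main step towards Theorem \ref{thm1}. Detecting large values by a
nonnegative weight is a familiar device, used for instance with Riesz products and in the
resonance method \cite{S}. Here we take one squared factor for each of $G$ groups of primes.
The increment obtained grows like $\sqrt G$, while the logarithm of the length of the interval
grows like $G$.

\begin{lem}\label{lem3.3}
Let $k$ be sufficiently large, and let $G$ be an integer with $1\le G\le k/(25\log k)$. Then
among any $2k^{4G+2}$ consecutive integers there is an integer $n$ such that
$$D(n)>\lambda:=\frac1{11}\sqrt{Gk\log k}.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem3.2}, we can partition $\mathcal P$ into sets $\mathcal P_1,\dots,\mathcal P_G$,
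each having at least $\lfloor|\mathcal P|/G\rfloor\ge k/(10G\log k)$ elements. Put
$\sigma_g:=(\sum_{p\in\mathcal P_g}v_p)^{1/2}$. Then
\begin{align}\label{3.3}
\sigma_g^2\ge\frac{k}{25G\log k}\ge1.
\end{align}
Define
$$V_g:=\frac1{\sigma_g}\sum_{p\in\mathcal P_g}Z_p\qquad\text{and}\qquad
W:=\prod_{g=1}^G(1+V_g)^2.$$

First we compute mean values. By (\ref{3.1}) and (\ref{3.2}), we have $\E(V_g)=0$ and
$\E(V_g^2)=1$. So $\E((1+V_g)^2)=2$ and $\E(W)=2^G$. Let $d\le k$ be a prime power, and consider
the following two cases.

{\bf Case 1.} $d\notin\mathcal P$. Since $p^2>k$ for all $p\in\mathcal P$, the integer $d$ is
coprime to the period $\prod_{p\in\mathcal P}p$ of $W$. Thus $\E(WZ_d)=0$.

{\bf Case 2.} $d=p\in\mathcal P_g$ for some $g$. For all $p',p''\in\mathcal P_g$, we have
$\E(Z_pZ_{p'}Z_{p''})=0$. This is (\ref{3.2}) if the three primes coincide. Otherwise one of them
occurs exactly once, and we use (\ref{3.1}). It follows that
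$$\E\big((1+V_g)^2Z_p\big)=2\E(V_gZ_p)=\frac{2v_p}{\sigma_g},$$
and so $\E(WZ_p)=2^Gv_p/\sigma_g$ by (\ref{3.1}).

Summing over $d$ and using (\ref{3.3}), we obtain for large $k$ that
$$\E(WD)\ge2^G\log(k/2)\sum_{g=1}^G\sigma_g
\ge2^G\,\frac{\log(k/2)}{5}\sqrt{\frac{Gk}{\log k}}\ge2^{G+1}\lambda.$$
Therefore the function $F:=W\cdot(D-\lambda)$ satisfies
\begin{align}\label{3.4}
\E(F)\ge2^G\lambda\ge1.
\end{align}

Now we pass to a short interval. Multiplying out the product, we write $W$ as a sum of
$\prod_g(1+|\mathcal P_g|)^2\le k^{2G}$ terms. Each term is a product of at most $2G$ functions
of the form $Z_p/\sigma_g$. So it has absolute value at most $1$ and a period at most $k^{2G}$.
Likewise, $D-\lambda$ is a sum of functions with periods at most $k$, and the suprema of their
absolute values add up to at most $\psi(k)+\lambda\le2k$. Hence Lemma \ref{lem3.1} applies to
$F$ with $Q=k^{2G+1}$ and $B=2Q$. Taking $H=Q^2$ and $J=2$, we deduce from (\ref{3.4}) that
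$$A_{X,H,2}(F)\ge1-\frac4Q>0$$
for every integer $X$. Thus $F(n)>0$ for some integer $n\in[X,X+2Q^2)$. Since $W(n)\ge0$, this
forces $D(n)>\lambda$. So Lemma \ref{lem3.3} is proved.
\end{proof}

\section{\bf Proof of Theorem \ref{thm1}}

We choose $G$ so that the increment in Lemma \ref{lem3.3} outweighs the $C$ extra terms.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let
$$G:=\Big\lfloor\frac{k}{10^4C^2\log k}\Big\rfloor.$$
The hypothesis on $C$ gives $1\le G\le k/(25\log k)$. Since $\lfloor x\rfloor\ge x/2$ for
$x\ge1$, we have
\begin{align}\label{4.1}
\frac{\sqrt k}{142\,C}\le\sqrt{G\log k}\le\frac{\sqrt k}{100\,C}.
\end{align}
By Lemma \ref{lem3.3}, there is an integer $n$ with $2k^{4G+2}\le n<4k^{4G+2}$ and
$D(n)>\frac1{11}\sqrt{Gk\log k}$. Put $m:=n+k+1$. Then $k(m-n)/n\le1$ and
$m+k+C\le k^{4G+3}\le k^{7G}$. In particular, $n\le k^{7G}\le e^{k/C^2}$.

The upper bound in (\ref{4.1}) gives
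$$C\log(m+k+C)\le7CG\log k\le\frac7{100}\sqrt{Gk\log k}.$$
Note that $\frac1{11}-\frac7{100}>\frac1{50}$. By Lemma \ref{lem2.2} (ii) and the lower bound in
(\ref{4.1}), we conclude that
$$\log\frac{M(n,k)}{M(m,k+C)}>\frac1{50}\sqrt{Gk\log k}-1\ge\frac{k}{7100\,C}-1.$$
Since $k/C\ge\sqrt k$, the right-hand side exceeds $k/(10^4C)$ for large $k$. This finishes the
proof of Theorem \ref{thm1}.
\end{proof}

\section{\bf Proof of Theorem \ref{thm2}}

As in Cambie's conditional argument \cite{C}, we want $n$ to lie slightly above, and $m$
slightly below, a multiple of each of many primes. It suffices to do this for most primes of
size comparable to $k$, and we need not prescribe an interval containing $n$. For this weaker
purpose, Dirichlet's approximation theorem is enough.

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{lem2.2} (i) and the prime number theorem give
$\log R(k,C)\le\psi(k)=k+o(k)$. It remains to prove the lower bound.

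Fix $\delta\in(0,1/10)$, and let $k$ be large in terms of $\delta$. The set
$$\Omega:=\{x\in(\delta,1]:\|1/x\|>2\delta\}$$
is a finite union of intervals, and its measure is at least
$$1-\delta-\sum_{i=1}^\infty\Big(\frac1{i-2\delta}-\frac1{i+2\delta}\Big)
=1-\delta-\sum_{i=1}^\infty\frac{4\delta}{i^2-4\delta^2}\ge1-8\delta.$$
Let $\mathcal G$ be the set of primes $p$ with $p/k\in\Omega$. By the prime number theorem,
\begin{align}\label{5.1}
\Theta:=\sum_{p\in\mathcal G}\log p\ge(1-8\delta)k+o(k).
\end{align}

Put $q:=\lceil1/\delta\rceil$, $K:=\lceil4(q+1)/\delta^2\rceil$ and $j:=\lfloor\delta^2k\rfloor$.
Dirichlet's theorem, applied to the numbers $2k/p$ with $p\in\mathcal G$, gives a positive
multiple $t$ of $2k$ such that $t\le2kK^{|\mathcal G|}$ and $\|t/p\|\le1/K$ for all
$p\in\mathcal G$. Define
$$n:=qt+j\qquad\text{and}\qquad m:=(q+1)t-j.$$
Then $m-n=t-2j>k$. Since $|\mathcal G|=O(k/\log k)$ and $C=o(\log k)$, we also have
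\begin{align}\label{5.2}
\frac{k(m-n)}{n}\le\frac kq\le\delta k\qquad\text{and}\qquad C\log(m+k+C)=o(k).
\end{align}

Let $p\in\mathcal G$. Both $\|qt/p\|$ and $\|(q+1)t/p\|$ are at most $\delta^2/4$, whereas
$\delta^2/2\le j/p\le\delta$. Hence
$$\{n/p\}<2\delta\qquad\text{and}\qquad\{m/p\}>1-2\delta.$$
But $2\delta<\{k/p\}<1-2\delta$. So (\ref{2.1}) gives $\chi_p(n)=0$ and $\chi_p(m)=1$. Every
prime power $d\le k$ outside $\mathcal G$ contributes at least $-\Lambda(d)$ to $S(m)-S(n)$.
Thus by (\ref{5.1}),
$$S(m)-S(n)\ge2\Theta-\psi(k)\ge(1-16\delta)k+o(k).$$
It now follows from Lemma \ref{lem2.2} (ii) and (\ref{5.2}) that
$\log R(k,C)\ge(1-17\delta)k+o(k)$. As $\delta$ can be taken arbitrarily small, Theorem
\ref{thm2} is proved.
\end{proof}

\section{\bf Proof of Theorem \ref{thm3}}

If (\ref{1.1}) had no small solution, then $S$ would vary little on a typical interval of length
$k$. We rule this out by exhibiting many large Fourier coefficients of $S$, in the spirit of
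Roth's work on irregularities of distribution \cite{R}. We use the large sieve inequality
\cite{MV1} in the following form. If $\alpha_1,\dots,\alpha_s$ are real numbers with
$\|\alpha_i-\alpha_j\|\ge\eta>0$ for $i\ne j$, then for any integer $x$ and any complex numbers
$a_y$,
\begin{align}\label{6.1}
\sum_{i=1}^s\Big|\sum_{x\le y<x+k}a_ye(-\alpha_iy)\Big|^2\le(k+\eta^{-1})\sum_{x\le y<x+k}|a_y|^2.
\end{align}
For a prime $p$, let $c_p$ be the mean value of the periodic function $x\mapsto S(x)e(-x/p)$.

\begin{lem}\label{lem6.1}
If $k$ is sufficiently large, then there is a set $\mathcal Q$ of primes in
$(\sqrt k,2\sqrt k]$ such that $|\mathcal Q|\ge\sqrt k/\log k$ and $|c_p|\ge1/(10\pi)$ for all
$p\in\mathcal Q$.
\end{lem}

\begin{proof}
Put $U:=\sqrt k/(5\log k)$. Let $\mathcal Q$ consist of the primes in $(\sqrt k,2\sqrt k]$ which
divide no integer in $[k-U,k+U]$. The first interval contains $(2+o(1))\sqrt k/\log k$ primes.
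Each integer in the second interval has at most two prime factors exceeding $\sqrt k$, so at
most $2(2U+1)$ primes are excluded. This gives $|\mathcal Q|\ge\sqrt k/\log k$.

Let $p\in\mathcal Q$. Then $\|k/p\|\ge U/p\ge1/(10\log k)$. Since $p^2>k$, it follows from
(\ref{3.1}) that only the term $d=p$ of $S$ contributes to $c_p$. Summing a geometric
progression of length $p\{k/p\}$, we get
\[|c_p|=\frac{\log p}{p}\cdot\frac{|\sin(\pi k/p)|}{\sin(\pi/p)}
\ge\frac2\pi\,\|k/p\|\log p\ge\frac1{10\pi}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i). We first prove the upper bound. Suppose that (\ref{1.1}) has no solution with
$n\le k^{7/4}\log k$ and $m>n+k$. Put
$$X:=\Big\lfloor\frac13k^{7/4}\log k\Big\rfloor\qquad\text{and}\qquad
\Delta:=\frac{4k^2}{X}+2C\log k.$$
Since $C\le k^{1/5}$, we have
\begin{align}\label{6.2}
\Delta=O\big(k^{1/4}/\log k\big).
\end{align}
If $X/2\le n\le3X$ and $k<m-n\le2k$, then $m+k+C\le k^2$, and Lemma \ref{lem2.2} (ii) shows that
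\begin{align}\label{6.3}
S(m)-S(n)\le\Delta.
\end{align}

Let $x$ and $y$ be integers with $X\le x\le2X$ and $x\le y<x+k$. Applying (\ref{6.3}) to the
pairs $(n,m)=(y,x+2k)$ and $(n,m)=(x-k-1,y)$, we obtain
\begin{align}\label{6.4}
0\le S(y)-S(x+2k)+\Delta\le\omega(x),
\end{align}
where $\omega(x):=S(x-k-1)-S(x+2k)+2\Delta$. Let $\mathcal Q$ be as in Lemma \ref{lem6.1}. For
$p\in\mathcal Q$ and any integer $x$, define
$$F_p(x):=\frac1k\sum_{i=0}^{k-1}\big(S(x+i)-S(x+2k)+\Delta\big)\,e\Big(-\frac{x+i}{p}\Big).$$
The numbers $1/p$ with $p\in\mathcal Q$ are at distance at least $1/(4k)$ from each other modulo
$1$. Thus (\ref{6.1}) and (\ref{6.4}) give $\sum_{p\in\mathcal Q}|F_p(x)|^2\le5\omega(x)^2$ for
$X\le x\le2X$. Since $\omega(x)\ge0$ in this range, the Cauchy--Schwarz inequality yields
\begin{align}\label{6.5}
\sum_{p\in\mathcal Q}|F_p(x)|\le\sqrt{5|\mathcal Q|}\;\omega(x)\qquad(X\le x\le2X).
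\end{align}

The functions $\omega$ and $F_p$ are periodic, with mean values
$$\E(\omega)=2\Delta\qquad\text{and}\qquad
\E(F_p)=c_p\Big(1-\frac1k\sum_{i=0}^{k-1}e\Big(\frac{2k-i}{p}\Big)\Big).$$
The last sum has absolute value at most $p\le2\sqrt k$. So Lemma \ref{lem6.1} gives
$|\E(F_p)|\ge(1-2/\sqrt k)/(10\pi)$.

Inserting the definition of $S$, we see that $\omega$ and each $F_p$ satisfy the hypothesis of
Lemma \ref{lem3.1} with $Q=2k^{3/2}$ and $B=3k$, because $2\psi(k)+2\Delta\le3k$. Let
$H:=\lfloor X/8\rfloor$ and $A:=A_{X,H,8}$. For large $k$ we have $Q/H\le k^{-1/4}$, so the error
in Lemma \ref{lem3.1} is at most $6/k$. Hence
$$A(\omega)\le2\Delta+1\qquad\text{and}\qquad|A(F_p)|\ge\frac1{40}\quad(p\in\mathcal Q).$$
The average $A$ is a convex combination of values at integers in $[X,2X]$. Applying it to
(\ref{6.5}), we get
$$\frac{|\mathcal Q|}{40}\le\sum_{p\in\mathcal Q}A(|F_p|)\le\sqrt{5|\mathcal Q|}\,(2\Delta+1).$$
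By (\ref{6.2}), this means that $|\mathcal Q|=O(\sqrt k/(\log k)^2)$, which contradicts Lemma
\ref{lem6.1} for large $k$. The upper bound is proved.

(ii). Now we prove the lower bound. Let $n\ge0$ and $m\ge n+k$ satisfy (\ref{1.1}), and put
$b:=(n+k)/k\ge1$. By Lemma \ref{lem2.2} (i), we have for large $k$ that
\begin{align}\label{6.6}
m+k\le e^{\psi(k)/k}(n+k)\le3bk.
\end{align}

Let $y\ge0$ be an integer. An integer $d>k$ satisfies $\chi_d(y)=1$ if and only if
$y/j<d\le(y+k)/j$ for some positive integer $j$, and this $j$ is then unique. So (\ref{2.2}) can
be written as
$$\log M(y,k)=\psi(k)+\sum_{j\ge1}\Big(\psi\big(\max(k,(y+k)/j)\big)-\psi\big(\max(k,y/j)\big)\Big),$$
where the terms with $j>y/k+1$ vanish. By the prime number theorem with the classical error term
\cite[Theorem 6.9]{MV2}, there is an absolute constant $c>0$ such that
$\psi(u)=u+O(ue^{-4c\sqrt{\log k}})$ for all $u\ge k$. It follows that
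\begin{align}\label{6.7}
\log M(y,k)=k\Phi(y/k)+O\big(k(y/k+1)^2e^{-4c\sqrt{\log k}}\big),
\end{align}
where
$$\Phi(a):=1+\sum_{j\ge1}\Big(\max\big(1,(a+1)/j\big)-\max\big(1,a/j\big)\Big).$$
The function $\Phi$ is continuous and piecewise linear on $[0,\infty)$, and
$\Phi'(a)=1/\lceil a\rceil\ge1/(a+1)$ when $a$ is not an integer. As $m/k\ge b$ and $n/k=b-1$, we
have
$$\Phi(m/k)-\Phi(n/k)\ge\frac1{b+1}\ge\frac1{2b}.$$
On the other hand, (\ref{1.1}) implies that $M(m,k)<M(n,k)$. By (\ref{6.6}) and (\ref{6.7}), we
must then have $1/b=O(b^2e^{-4c\sqrt{\log k}})$, that is, $e^{4c\sqrt{\log k}}=O(b^3)$. Therefore
$n=(b-1)k\ge ke^{c\sqrt{\log k}}$ for large $k$. This finishes the proof of Theorem \ref{thm3}.
\end{proof}

\end{document}
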